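\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{url}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathcal L}
\newcommand{\bl}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Kissing configurations in dimensions $25$--$31$ from the fibres of the Leech lattice over $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We improve the lower bounds for the kissing number $\tau_d$ in every dimension from $25$ to $31$. When the Leech lattice is split along an $E_8$ section, $69120$ of its minimal vectors fall into $4320$ eight-dimensional cross-polytopes. We replace these fibres by cross-polytopes of higher dimension. Compatibility of the new fibres becomes a labelling problem in $E_8/2E_8$, which we solve with formulas over $\F_{16}$ in dimensions $26$--$30$ and with a symplectic spread in dimension $31$. In dimension $25$, the same splitting gives $1056$ minimal vectors that can each be exchanged for two points. We obtain
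$\tau_{25}\geq197618$, $\tau_{26}\geq201108$, $\tau_{27}\geq209532$, $\tau_{28}\geq223080$, $\tau_{29}\geq229592$, $\tau_{30}\geq247116$, and $\tau_{31}\geq256670$. The proofs use no computer calculations.
\end{abstract}

\begin{IEEEkeywords}
Kissing number, Leech lattice, $E_8$ lattice, Leech lifting, finite geometry.
\end{IEEEkeywords}

\section{Introduction}

A set of nonzero vectors of equal length in $\R^d$ is called a kissing configuration if any two of them make an angle of at least $60^\circ$. The maximum size of such a set is the kissing number $\tau_d$. It counts how many unit balls with disjoint interiors can be placed in contact with one further unit ball.

The value of $\tau_d$ is known only for $d=1,2,3,4,8,24$. In the last two cases it is attained by the $240$ roots of $E_8$ and by the $196560$ minimal vectors of the Leech lattice~\cite{Lev,OS}. In other dimensions the lower bounds continue to move. Cohn and Li~\cite{CohnLi} raised them in dimensions $17$--$21$. In dimension $32$, the construction of Edel, Rains, and Sloane~\cite{ERS}, applied to a recent code of Lin~\cite{Lin}, gives $352320$ points.

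We consider $d=24+k$ with $1\leq k\leq7$. The records here descend from the lifting construction of Cohn, Jiao, Kumar, and Torquato~\cite{CJKT}, in which each vector of a well-separated subset of the Leech shell is traded for two or three points outside $\R^{24}$. Larger subsets were found by Kallal, Kan, and Wang~\cite{KKW} and by the PackingStar system~\cite{PackingStar}. Takhanov and Yun~\cite{TY} then gained between one and four points in each of the seven dimensions by deforming the lifted block. Kravatskiy~\cite{Kra} reached $197579$ in dimension $25$, using lifted points whose projections are not parallel to the deleted vectors. Yang et al.~\cite{Yang} added one point to that configuration, and one to a configuration of Lindow in dimension $27$, obtaining $197580$ and $201567$.

Our starting point is the classical description of the Leech lattice as a gluing of $E_8$ to the Barnes--Wall lattice~\cite{CS}. Write its minimal vectors as $(x,q)\in\R^8\oplus\R^{16}$. Those with $|x|=|q|$ lie over $4320$ values of $q$, and the fibre over each value is a cross-polytope with $16$ vertices. In $\R^8\oplus\R^k$ there is room for $16+2k$ vertices, so we rebuild the fibres there. The main operation deletes the four vertices of a square and inserts two points over the midpoint of each side. Every inserted point then conflicts with two deleted vectors, but every deletion is shared by four inserted points, and many thousands of squares can be treated at once.

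\begin{theorem}\label{thm:main}
The kissing numbers in dimensions $25$--$31$ satisfy
\begin{gather*}
\tau_{25}\geq197618,\qquad \tau_{26}\geq201108,\qquad \tau_{27}\geq209532,\qquad \tau_{28}\geq223080,\\
\tau_{29}\geq229592,\qquad \tau_{30}\geq247116,\qquad \tau_{31}\geq256670.
\end{gather*}
\end{theorem}

\begin{table}[htbp]
\centering
\caption{Lower bounds for $\tau_d$. The increase is measured from the larger of the earlier entries.}
\label{tab:main}
\begin{tabular}{rrrrr}
\toprule
$d$ & Takhanov--Yun~\cite{TY} & Yang et al.~\cite{Yang} & Theorem~\ref{thm:main} & Increase\\
\midrule
25 & 197058 & 197580 & \textbf{197618} & 38\\
26 & 198552 & --- & \textbf{201108} & 2556\\
27 & 200046 & 201567 & \textbf{209532} & 7965\\
28 & 204522 & --- & \textbf{223080} & 18558\\
29 & 209497 & --- & \textbf{229592} & 20095\\
30 & 220442 & --- & \textbf{247116} & 26674\\
31 & 238354 & --- & \textbf{256670} & 18316\\
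\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:main} compares these bounds with those of~\cite{TY,Yang}. To our knowledge, the online repository~\cite{Kra} also improves on~\cite{TY} in the other five dimensions, with values below $200000$ for $d=26$ and gains of fewer than $1000$ points for $28\leq d\leq31$. We have not confirmed its current entries.

Section~\ref{sec:fibres} gives the criterion for replacing fibres. Section~\ref{sec:squares} applies it in dimensions $26$--$30$. Dimensions $25$ and $31$ need different operations and are treated in Sections~\ref{sec:d25} and~\ref{sec:d31}. Apart from standard properties of the Golay code, $E_8$, and the Leech lattice~\cite{CS}, the arguments are self-contained and can be checked by hand.

\section{Leech fibres and their replacement}
\label{sec:fibres}

The \emph{norm} of a vector means its squared length. All our configurations consist of vectors of norm $8$, so the kissing condition reads $u\cdot v\leq4$.

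Let $\Lambda$ be the Leech lattice, scaled to have minimum norm $8$. Its inner products are even integers. Its set $\LL$ of minimal vectors consists of~\cite[Ch.~4]{CS}:
\begin{itemize}
\item all vectors of shape $(\pm2^2,0^{22})$;
\item the vectors $(\pm1^8,0^{16})$ supported on an octad of the Golay code, with an even number of minus signs;
\item the vectors obtained from a permutation of $(-\frac32,\frac12,\dots,\frac12)$ by changing signs on a Golay codeword.
\end{itemize}
Distinct octads meet in $0$, $2$, or $4$ points. Any four points lie in five octads, and these partition the other twenty points. We assume that the first eight coordinates form an octad $O$, and we write vectors as $(x,q)\in\R^8\oplus\R^{16}$.

Let $E_8$ be the lattice of vectors in $\mathbb Z^8\cup(\mathbb Z+\frac12)^8$ with even coordinate sum, and let $\Phi$ be its set of roots. The space $V=E_8/2E_8$ carries a quadratic form and its associated nondegenerate bilinear form,
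\[
 \varphi([x])=\tfrac12\,x\cdot x\bmod2,\qquad \bl{[x]}{[y]}=x\cdot y\bmod2 .
\]
In inequalities, their values are read as the integers $0$ and $1$. There are $120$ \emph{root classes}, on which $\varphi=1$, and each contains exactly one pair of roots $\pm r$. The other $135$ nonzero classes are called \emph{singular}. The vectors of norm $4$ in a singular class $c$ form a cross-polytope $X_c$, consisting of eight mutually orthogonal antipodal pairs. By integrality and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:roots}
 |r\cdot r'|=\bl{[r]}{[r']},\qquad |r\cdot e|\leq2
 \qquad(r,r'\in\Phi,\ r'\neq\pm r,\ e\in X_c).
\end{equation}
For distinct singular classes $c,c'$ we also have
\begin{equation}\label{eq:frames}
 \max_{e'\in X_{c'}}e\cdot e'=2+\bl c{c'}\qquad(e\in X_c).
\end{equation}
Indeed, the products of $e$ with eight orthogonal vectors of $X_{c'}$ all have parity $\bl c{c'}$, none is $\pm4$, and their squares sum to $16$. Their absolute values are therefore $(2^4,0^4)$ or $(3,1^7)$.

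The list of minimal vectors shows that if $(x,q)\in\LL$, then $x$ is zero, a root, a vector of norm $4$ in $E_8$, or twice a root. It also shows that $2\Phi\times\{0\}\subset\LL$, so $2E_8\times\{0\}\subset\Lambda$. Hence, for singular $c$, the set
\[
 Q_c=\{q\mid(e,q)\in\LL\}
\]
does not depend on the choice of $e\in X_c$. It has $32$ elements. For $e$ of shape $(\pm2,0^7)$ this is immediate. For shape $(\pm1^4,0^4)$ there are four octads other than $O$ through the support, each with eight sign patterns. For half-integral $e$ we count the $2^{12}/2^7$ codewords with a prescribed even restriction to $O$.

Applying the kissing condition to $(e,q)$ and $(e',q')$, with $e\cdot e'$ as large as possible, gives
\begin{equation}\label{eq:q}
 q\cdot q'\leq0\quad(q,q'\in Q_c,\ q\ne q'),\qquad
 q\cdot q'\leq2-\bl c{c'}\quad(q\in Q_c,\ q'\in Q_{c'},\ c\neq c').
\end{equation}

The \emph{bulk} is the set $B$ of all $(x,q)\in\LL$ with $x\in\Phi\cup\{0\}$. Thus
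\[
 \LL=B\sqcup(2\Phi\times\{0\})\sqcup\bigsqcup_c(X_c\times Q_c).
\]
We keep the bulk and replace the other two parts. Identify $\R^{24+k}$ with $(\R^8\oplus\R^k)\oplus\R^{16}$, and let $\pi\colon\R^8\oplus\R^k\to\R^8$ be the projection.

\begin{lemma}[Fibre replacement]\label{lem:fibre}
For each singular class $c$, let $Z_c\subset\R^8\oplus\R^k$ be a set of vectors of norm $4$. Let $K\subset\R^8\oplus\R^k$ be a set of vectors of norm $8$. Suppose that
\begin{enumerate}
\item[(a)] $\pi(Z_c)\subset\conv X_c$ for all $c$, and $\pi(K)\subset\conv(2\Phi)$;
\item[(b)] $z\cdot z'\leq0$ for distinct $z,z'\in Z_c$;
\item[(c)] $z\cdot z'\leq2+\bl c{c'}$ for $z\in Z_c$, $z'\in Z_{c'}$, $c\neq c'$;
\item[(d)] $w\cdot w'\leq4$ for distinct $w,w'\in K$, and $w\cdot z\leq4$ for $w\in K$, $z\in\bigcup_cZ_c$.
\end{enumerate}
Then $B\sqcup(K\times\{0\})\sqcup\bigsqcup_c(Z_c\times Q_c)$ is a kissing configuration in $\R^{24+k}$ with
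\begin{equation}\label{eq:size}
 196560+32\Delta+(|K|-240)
\end{equation}
points, where $\Delta=\sum_c(|Z_c|-16)$.
\end{lemma}

\begin{proof}
All the points have norm $8$. By (a), the projection to $\R^8\oplus\R^{16}$ of a point outside $B$ is a convex combination of vectors of $\LL\setminus B$. Its product with any vector of $B$ is therefore at most $4$. Pairs involving $K\times\{0\}$ and no bulk vector are covered by (d).

Now take distinct points $(z,q)\in Z_c\times Q_c$ and $(z',q')\in Z_{c'}\times Q_{c'}$. If $c\neq c'$, add (c) to~\eqref{eq:q}. If $c=c'$ and $q\neq q'$, the product is at most $4+0$. If $c=c'$ and $q=q'$, it is at most $0+4$ by (b). The count follows from $|Q_c|=32$.
\end{proof}

Convexity is used in a similar way in the chord-motion lemma of~\cite{Yang}. Note that, by (a) and~\eqref{eq:frames}, condition (c) is automatic when $z$ is an unchanged vertex, that is, when $z\in X_c\times\{0\}$.

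Condition (b) forces $|Z_c|\leq2(8+k)$~\cite{Rankin}, so $\Delta\leq270k$. We reach $1548$ out of $1620$ for $k=6$, and $1836$ out of $1890$ for $k=7$. We do not know whether $270k$ can be attained in these cases.

\section{The cases $26\leq d\leq30$}
\label{sec:squares}

Let $2\leq k\leq6$ and $\ell=\lfloor k/2\rfloor$. The edges of the complete graph on $\{1,\dots,k\}$ split into $h$ matchings of $\ell$ edges each, with $h$ as in Table~\ref{tab:squares}. Fix an $\ell$-element set $I\subset\F_4$ and index the edges of each matching by $I$. Let $\mathbf b_1,\dots,\mathbf b_k$ be the standard basis of $\R^k$. The two \emph{tails} of an edge $\{i,j\}$, $i<j$, are $f^\pm=\mathbf b_i\pm\mathbf b_j$. Distinct tails from the same matching are orthogonal, and tails from different matchings have product $0$ or $\pm1$.

Suppose that $r^+,r^-$ are orthogonal roots with $[r^+]+[r^-]=c$. Then the four vectors $\pm r^+\pm r^-$ form a square in $X_c$, and the midpoints of its sides are $\pm r^+$ and $\pm r^-$. To \emph{lift the square along an edge} is to make the exchange
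\begin{equation}\label{eq:square}
 \{(\pm r^+\pm r^-,0)\}\ \longrightarrow\ \{(\pm r^+,\pm f^+)\}\cup\{(\pm r^-,\pm f^-)\},
\end{equation}
with all signs independent. This replaces four vertices by eight. We need to choose many squares whose lifts satisfy condition (c).

\begin{table}[htbp]
\centering
\caption{Parameters in dimensions $26$--$30$. Here $\Delta=4\ell N+|Y|$ and $|K|=240+2k(k-1)+16|Y|$.}
\label{tab:squares}
\begin{tabular}{rrrrrrrrr}
\toprule
$d$&$k$&$\ell$&$h$&$N$&$|Y|$&$\Delta$&$|K|$&Size\\
\midrule
26&2&1&1&34&4&140&308&201108\\
27&3&1&3&99&6&402&348&209532\\
28&4&2&3&99&24&816&648&223080\\
29&5&2&5&124&26&1018&696&229592\\
30&6&3&5&124&60&1548&1260&247116\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The labelling}

Write $\F_4=\{0,1,\omega,\omega^2\}\subset\F_{16}$. We use the traces $T(x)=x+x^4$ from $\F_{16}$ to $\F_4$ and $\tr(y)=y+y^2$ from $\F_4$ to $\F_2$, and we put $\Tr=\tr\circ T$. The map $T$ is $\F_4$-linear with kernel $\F_4$, and
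\begin{equation}\label{eq:trace}
 T(x^5)=0,\qquad T(x^4y)=T(xy^4),\qquad \tr(1)=0,\qquad \tr(\omega)=\tr(\omega^2)=1 .
\end{equation}
A nondegenerate quadratic form on $\F_2^8$ is determined up to isometry by its number of zeros. Since $\varphi$ has $136$ zeros, we may identify $V$ with $\F_{16}^2$ so that
\[
 \varphi(m,n)=\Tr(mn),\qquad \bl{(m,n)}{(\tilde m,\tilde n)}=\Tr(m\tilde n+\tilde mn).
\]
For each $n\neq0$, exactly eight root classes and eight singular classes have second coordinate $n$. These eight root classes are mutually orthogonal, and so are these eight singular classes.

\begin{lemma}\label{lem:label}
There are disjoint sets $G_1,\dots,G_h$ of singular classes, of total size $N$ as in Table~\ref{tab:squares} and containing no class $(m,1)$, with the following property. One can attach root classes $r_\lambda^\pm(c)$, $\lambda\in I$, to every $c\in\bigcup_jG_j$ so that:
\begin{enumerate}
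\item[(i)] $r_\lambda^+(c)+r_\lambda^-(c)=c$, and the $2\ell$ classes attached to $c$ are distinct and mutually orthogonal;
\item[(ii)] if $c\ne\tilde c$ lie in the same $G_j$, then for each $\lambda$ and each sign $\varepsilon$ the classes $r_\lambda^\varepsilon(c)$ and $r_\lambda^\varepsilon(\tilde c)$ are distinct, and they are orthogonal whenever $\bl c{\tilde c}=0$;
\item[(iii)] if $c$ and $\tilde c$ lie in different sets $G_j$ and share an attached class, then $\bl c{\tilde c}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: classes with $n\neq0$.}
For $j\leq\min(h,3)$, set $a=\omega^{j-1}$ and put in $G_j$ the $32$ singular classes $(m,n)$ with $T(an)=1$. These have $n\notin\F_4$. If $h=5$, put the eight singular classes with $n=\omega$ in $G_4$ and the eight with $n=\omega^2$ in $G_5$. For each of these two sets, fix any $a\in\F_{16}$ with $T(an)=1$. Different sets $G_j$ use different values of $n$. In all cases define, for $c=(m,n)$,
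\begin{equation}\label{eq:label}
 r_\lambda^+(c)=(\omega m+\delta,\ \omega^2n),\qquad
 r_\lambda^-(c)=(\omega^2m+\delta,\ \omega n),\qquad \delta=a+\lambda n^4 .
\end{equation}

By~\eqref{eq:trace}, $T(\delta n)=1$. Hence $\varphi(r_\lambda^\pm(c))=\Tr(mn)+\tr(\omega^{\mp1})=1$. The two classes in~\eqref{eq:label} sum to $c$. Two attached classes with indices $\lambda\neq\lambda'$ sum to $(\eta,0)$ or to $c+(\eta,0)$, where $\eta=(\lambda+\lambda')n^4$. All these sums are nonzero and singular, since $T(\eta n)=0$. This proves (i).

If $\tilde c=(\tilde m,\tilde n)$ lies in the same set and we use the same $\lambda$, then $T(\delta\tilde n)=1+\lambda T(n^4\tilde n)=T(\tilde\delta n)$. Therefore
\[
 \bl{r_\lambda^\pm(c)}{r_\lambda^\pm(\tilde c)}
 =\bl c{\tilde c}+\Tr\bigl(\omega^{\mp1}(\delta\tilde n+\tilde\delta n)\bigr)=\bl c{\tilde c}.
\]
Each map $r_\lambda^\pm$ is injective on $G_j$, because its value determines $n$, then $\delta$, and then $m$. This proves (ii).

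In (iii) we have $n\neq\tilde n$, so the shared class occurs with opposite signs, say $r^+_\lambda(c)=r^-_{\tilde\lambda}(\tilde c)$. Then $\tilde n=\omega n$ and $\tilde m=\omega^2m+\omega(\delta+\tilde\delta)$, which gives
\[
 \bl c{\tilde c}=\Tr(mn)+\Tr(\omega\delta n)+\Tr(\tilde\delta\tilde n)=0+1+0=1 .
\]

\emph{Step 2: classes with $n=0$, for $k\leq4$.}
Add $(\omega a,0)$ to the set $G_j$ with parameter $a$. If $k=2$, add $(\omega^2,0)$ to $G_1$ as well. An added class $(m,0)$ has product $\tr(\omega^{\pm1})=1$ with each of the $32$ earlier members of its set. Since $\Tr(ma)=0$, the eight root classes with second coordinate $a$ split into four pairs with sum $(m,0)$. Attach $\ell$ of these pairs to $(m,0)$. For $k=2$, choose the pairs for the two added classes to be disjoint.

The root classes used in this step for a given $G_j$ are distinct and mutually orthogonal, and different sets $G_j$ use different ones. None was used in Step~1, where for $h\leq3$ all second coordinates lie outside $\F_4$. Thus (i)--(iii) still hold, and $N=34$ or $N=99$.

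\emph{Step 3: classes with $n=0$, for $k\geq5$.}
For each of the twelve elements $m\notin\F_4$, put $\nu=m^4+T(m)^{-1}$. Then
\[
 T(\nu)=T(m),\qquad T(m\nu)=1 .
\]
In particular, $\nu\notin\F_4$ and $\nu$ determines $m$. Add $c=(m,0)$ to $G_4$ if $T(m)\in\{1,\omega\}$, and to $G_5$ if $T(m)=\omega^2$. Let $n=\omega$ in the first case and $n=\omega^2$ in the second, so that $\Tr(mn)=\Tr(\nu n)=1$. Define
\[
 r_\lambda^+(c)=(n+\lambda\nu^4,\ \nu),\qquad r_\lambda^-(c)=(n+\lambda\nu^4+m,\ \nu).
\]
These are root classes with a common second coordinate. They are distinct, because $T(m\nu)=1$ implies $m\notin\F_4\nu^4$. So (i) holds.

Classes added in this step share no attached class with one another. For two of them in the same set,~\eqref{eq:trace} gives
\begin{align*}
 \bl{r_\lambda^+(c)}{r_\lambda^+(\tilde c)}&=\Tr(n\tilde\nu)+\Tr(n\nu)=0,\\
 \bl{r_\lambda^-(c)}{r_\lambda^-(\tilde c)}&=\Tr(m\tilde\nu)+\Tr(\tilde m\nu)=\tr(y)+\tr(y^{-1})=0,
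\end{align*}
where $y=T(m)/T(\tilde m)$. The eight earlier members of the set have product $\Tr(mn)=1$ with $c$, and their attached classes have second coordinates in $\F_4$, unlike those of $c$. This proves (ii).

Finally, if $c$ shares an attached class with a class $\tilde c=(\tilde m,\tilde n)$ from Step~1, then $\tilde n=\omega^{\pm1}\nu$, and $\bl c{\tilde c}=\tr(\omega^{\pm1})=1$. This proves (iii), with $N=96+16+12=124$.
\end{proof}

\subsection{The configuration}

Start from $Z_c=X_c\times\{0\}$ for all $c$. For each $c\in G_j$ and $\lambda\in I$, choose roots $r^\pm$ in the classes $r^\pm_\lambda(c)$, and lift their square along the edge with index $\lambda$ in the $j$th matching. By (i) and~\eqref{eq:roots}, the $\ell$ squares lie in mutually orthogonal planes. The $2\ell$ tails are also mutually orthogonal. So $Z_c$ becomes a cross-polytope with $16+4\ell$ vertices.

We next add points of the kind found in laminated lattices~\cite[Ch.~6]{CS}. Consider the cross-polytope $\{\pm2\mathbf b_i\}$ in $\R^k$. For each of the sets $\{1,2,3,4\}$, $\{1,2,5,6\}$, $\{3,4,5,6\}$ that is contained in $\{1,\dots,k\}$, consider two more: the vectors with entries $\pm1$ on that set and $0$ elsewhere, divided according to the parity of the number of minus signs. Let $Y$ be the union of these cross-polytopes, of which there are at most seven. Vectors from different ones have product at most $2$, and $|s\cdot f|\leq2$ for every $s\in Y$ and every tail $f$.

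Assign these cross-polytopes to distinct singular classes $c=(m,1)$. Write $Y_c$ for the one assigned to $c$, and add $\{0\}\times Y_c$ to $Z_c$. Put
\[
 K=(2\Phi\times\{0\})\ \cup\ \{(0,\pm2f)\mid f\text{ a tail}\}\ \cup\ \bigcup_c(X_c\times Y_c),
\]
where the last union runs over the classes just chosen.

Conditions (a) and (b) of Lemma~\ref{lem:fibre} hold by construction. Condition (c) is automatic for unchanged vertices, and a point $(0,s)$ has product at most $2$ with all points of the other sets $Z_{\tilde c}$. There remain points $(r,f)\in Z_c$ and $(\tilde r,\tilde f)\in Z_{\tilde c}$ created by~\eqref{eq:square}, with $c\neq\tilde c$.
\begin{itemize}
\item If $f\cdot\tilde f\leq0$, their product is at most $2$.
\item If $f\cdot\tilde f=1$, the tails come from different matchings, and $r\cdot\tilde r\leq1+\bl c{\tilde c}$ by (iii) and~\eqref{eq:roots}.
\item If $f=\tilde f$, then $r\cdot\tilde r\leq\bl c{\tilde c}$ by (ii) and~\eqref{eq:roots}.
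\end{itemize}
Thus (c) holds.

For (d), distinct points of one set $X_c\times Y_c$ have product at most $4+0$. Points of two different such sets have product at most $2+2$, by~\eqref{eq:frames} and the orthogonality of the singular classes $(m,1)$. A point $(e,s)\in K$ and a point $(r,f)\in Z_c$ have product at most $2+2$. In each remaining pair, one point lies in $\R^8$ or in $\R^k$. The bound $4$ then follows from~\eqref{eq:roots}, from the stated products of tails, or from the Cauchy--Schwarz inequality for two vectors of norm $4$.

Substituting the values of Table~\ref{tab:squares} into~\eqref{eq:size}, we conclude that
\[
 \tau_{26}\geq201108,\quad \tau_{27}\geq209532,\quad \tau_{28}\geq223080,\quad
 \tau_{29}\geq229592,\quad \tau_{30}\geq247116 .
\]

\section{The case of $d=25$}
\label{sec:d25}

With one additional coordinate there are no orthogonal tails, so squares cannot be lifted. We use instead the two layers and two poles of~\cite{TY}, with tilted lifts as in~\cite{Kra}.

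Call $y\in\R^{24}$ a \emph{head} if it has norm $6$ and lies on a segment $[u,u']$ with $u,u'\in\LL$ and $y\cdot u'\leq4$. By convexity, $y$ has product at most $4$ with every vector of $\LL\setminus\{u\}$. Let $H$ be a set of heads such that
\begin{equation}\label{eq:heads}
 y\cdot\tilde y\leq2\qquad(y,\tilde y\in H,\ y\neq\tilde y).
\end{equation}
For every $y\in H$, delete its endpoint $u$ from $\LL$ and insert the two points $(y,\pm\sqrt2)$. Insert also the poles $(0,\pm2\sqrt2)$. The inserted points have norm $8$ and mutual products at most $4$, so
\begin{equation}\label{eq:d25}
 \tau_{25}\geq196560+|H|+2 .
\end{equation}
The configuration of~\cite{Kra}, as described in~\cite{Yang}, lifts $1016$ vectors to these two layers. We construct a set $H=H_1\sqcup H_2\sqcup H_3$ of $864+18+174=1056$ heads.

Let $\Pi\subset\R^8$ be the plane of vectors supported on the first three coordinates and having sum zero. Number its six roots $a_j$, $j\in\mathbb Z/6$, in cyclic order, so that $a_{j+1}=a_j+a_{j+2}$ and $a_{j+3}=-a_j$.

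\subsection{Heads from $E_6$}

Put $\mu=(a_0+a_1)/3$ and $W=\{w\in\Pi^\perp\mid w+\mu\in\Phi\}$. This is the Schl\"afli configuration of $27$ vectors of norm $\frac43$ in $E_6^*$. Each of them has product $\frac13$ with sixteen others and $-\frac23$ with ten others. If $w\cdot\tilde w=-\frac23$, then $-w-\tilde w\in W$.

The Eisenstein structure of $E_8$ provides an automorphism $\sigma$ with $1+\sigma+\sigma^2=0$. All $A_2$ subsystems of $\Phi$ are conjugate, so we may assume that $\sigma\Pi=\Pi$. Then $\sigma\mu-\mu$ is a root, and hence $\sigma W=W$. The map $\theta=\sigma-\sigma^2$ is skew-symmetric and multiplies inner products by $3$. For $w\in W$, the vector $\theta w$ is a difference of two elements of $W$, so it lies in $E_8$. Thus $P=\theta W$ consists of $27$ lattice vectors of norm $4$, orthogonal to $\Pi$, with mutual products $1$ and $-2$. In particular, they lie in distinct singular classes. Set
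\[
 H_1=\{(p/\sqrt2,\ q)\mid p\in P,\ q\in Q_{[p]}\}.
\]
These $864$ vectors are heads, with $u=(p,q)$ and $u'=(-p,q)$. By~\eqref{eq:q}, the product of two of them is at most $2+0$, $\frac12+1$, or $-1+2$, according as $p\cdot\tilde p$ is $4$, $1$, or $-2$.

Choose $w_1,w_2,w_3\in W$ that sum to zero and do not form a $\sigma$-orbit. No two of them then lie in the same orbit. For $i\neq j$, the numbers $\sigma w_i\cdot w_j$ and $\sigma^2w_i\cdot w_j$ are at most $\frac13$ and sum to $\frac23$, so they are equal. Hence $\theta w_i\cdot w_j=0$ for all $i,j$. Set
\[
 H_2=\bigl\{\bigl(\varepsilon(w-2\mu')+\theta w/\sqrt2,\ 0\bigr)\ \big|\
 \varepsilon=\pm1,\ w\in\{w_1,w_2,w_3\},\ \mu'\in\{\mu,\sigma\mu,\sigma^2\mu\}\bigr\}.
\]
The vectors $e=\varepsilon(w-2\mu')$ and $p=\theta w$ are orthogonal and have norm $4$. They are congruent modulo $2E_8$, because $\theta w-(w-2\mu')=2(\sigma w+\mu')$. So the elements of $H_2$ are heads, with $u=(e+p,0)$ and $u'=(e-p,0)$.

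Two distinct elements of $H_2$ with the same $\varepsilon$ have product $\frac52w\cdot\tilde w+4\mu'\cdot\tilde\mu'$. This equals $\frac{10}3-\frac43=2$ if $w=\tilde w$, and is at most $-\frac53+\frac83=1$ otherwise. With opposite signs the product is $\frac12w\cdot\tilde w-4\mu'\cdot\tilde\mu'\leq\frac23+\frac43=2$. The product of an element of $H_2$ with $(\theta\tilde w/\sqrt2,q)\in H_1$ is
\[
 \frac{\varepsilon}{\sqrt2}\,(w\cdot\sigma\tilde w-w\cdot\sigma^2\tilde w)+\frac32\,w\cdot\tilde w .
\]
It equals $2$ if $\tilde w=w$, and is at most $\sqrt2+\frac12<2$ otherwise. Thus $H_1\cup H_2$ satisfies~\eqref{eq:heads}.

\subsection{Heads over the plane $\Pi$}

Let $R_j=\{q\mid(a_j,q)\in\LL\}$, so that $R_j=-R_j=R_{j+3}$. The elements of $R_j$ have six entries $\pm1$, with an odd number of minus signs. Their supports, which we call the hexads of $R_j$, are the six-element subsets of the complement of $O$ that complete the support of $a_j$ to an octad. By the kissing condition, $|q\cdot\tilde q|\leq3$ for $q\in R_i$ and $\tilde q\in R_j$ with $i\not\equiv j\pmod3$.

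\begin{lemma}\label{lem:forty}
Let $g\in R_{j+1}$ and $S=\{q\in R_j\mid q\cdot g=3\}$. Then $|S|=40$. Each element of $S$ has product $2$ with $27$ others and is orthogonal to the remaining $12$. For any two orthogonal elements of $S$, exactly two elements of $S$ are orthogonal to both.
\end{lemma}

\begin{proof}
Let $D$ be the support of $g$. Two points of $D$ and the support of $a_j$ lie in five octads. Three of these cover the other six points of $O$, and the other two give hexads of $R_j$. Each such hexad meets $D$ in exactly three points, because the supports of $a_j$ and $a_{j+1}$ share one point. The resulting triples therefore cover every pair in $D$ twice. So there are ten triples, five through each point. A given triple meets three others in two points and six others in one point.

On each of the ten hexads, $q\cdot g=3$ fixes three signs and leaves four choices for the rest. Hence $|S|=40$. Fix $q\in S$, and note that two distinct intersecting hexads of $R_j$ share exactly two points. The three other vectors of $S$ on the hexad of $q$ have product $2$ with $q$. So do the twelve vectors on hexads that meet it twice inside $D$. On each of the other six hexads, two vectors have product $2$ with $q$ and two have product $0$.

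Let $A$ be the adjacency matrix of the orthogonality graph on $S$, and let $J$ be the all-ones matrix. The vectors $q-g/2$ lie in the $15$-dimensional space $g^\perp$ and have Gram matrix $\Gamma=4\,\mathrm{Id}+\frac12J-2A$. The traces of $\Gamma$ and $\Gamma^2$ are $180$ and $2160=180^2/15$. Equality in the Cauchy--Schwarz inequality for the eigenvalues gives $\Gamma^2=12\Gamma$. This says $A^2=8\,\mathrm{Id}+4J-2A$, which proves the last claim.
\end{proof}

Take any $\gamma_0\in R_1$. By the lemma, there are orthogonal vectors $\gamma_2,q\in R_0$ having product $3$ with $\gamma_0$. Put $\gamma_4=\gamma_0-q\in R_2$, and extend by $\gamma_{j+3}=-\gamma_j$. Then, for all $j$,
\[
 \gamma_j\in R_{j+1},\qquad \gamma_j\cdot\gamma_{j+1}=-3,\qquad \gamma_j\cdot\gamma_{j+2}=3 .
\]
The vectors $v_j=(a_j-a_{j+2},\gamma_j)=(a_{j+1},\gamma_j)-(2a_{j+2},0)$ lie in $\Lambda$ and have norm $12$. They satisfy $v_{j+3}=-v_j$ and are otherwise mutually orthogonal.

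Let $U_j$ be the set of vectors $(a_j,q)\in\LL$ with $q\cdot\gamma_j=3$ that satisfy one of the conditions
\begin{align}
 &q\cdot\gamma_{j-1}\leq-2,\label{eq:regular}\\
 &j\text{ is even},\quad q\cdot\gamma_{j-1}=0,\quad q\cdot\gamma_{j+1}=-3.\label{eq:extra}
\end{align}
For $g=\gamma_j$, the vectors $-\gamma_{j-1}$ and $\gamma_j+\gamma_{j+1}$ are orthogonal elements of the set $S$ in Lemma~\ref{lem:forty}. So~\eqref{eq:regular} has $28$ solutions, and~\eqref{eq:extra} has two for each even $j$. The total is $6\cdot28+3\cdot2=174$.

We use the tilt $t=(3-\sqrt3)/6$ of~\cite{Kra}, for which $t(1-t)=\frac16$, and set
\[
 H_3=\{u-tv_j\mid j\in\mathbb Z/6,\ u\in U_j\}.
\]
For $u=(a_j,q)\in U_j$ we have $u\cdot v_j=6$, so $u'=u-v_j=(a_{j+2},q-\gamma_j)$ lies in $\LL$. The vector $y=u-tv_j$ has norm $6$, and $y\cdot u'=2+6t<4$. Thus it is a head. For a second head $\tilde y$, coming from $\tilde u=(a_i,\tilde q)\in U_i$,
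\begin{equation}\label{eq:tilt}
 y\cdot\tilde y=(1-t)\,u\cdot\tilde u+t\,u'\cdot\tilde u'-\tfrac16\,v_j\cdot v_i .
\end{equation}
If $i=j$, this is at most $4-2$. If $i=j\pm2$, both $u\cdot\tilde u$ and $u'\cdot\tilde u'$ are at most $-1+3$. If $i=j+3$, then $u'\cdot\tilde u'=u\cdot\tilde u=u'\cdot\tilde u-6\leq-2$. In these cases~\eqref{eq:heads} holds. By symmetry, it remains to treat $i=j+1$, where
\[
 u\cdot\tilde u=1+q\cdot\tilde q,\qquad
 u'\cdot\tilde u'=q\cdot\tilde q-q\cdot\gamma_{j+1}-\tilde q\cdot\gamma_j-2 .
\]

Suppose first that $\tilde u$ satisfies~\eqref{eq:regular}, that is, $\tilde q\cdot\gamma_j\leq-2$. The nonzero lattice vector $(-a_j,\gamma_j+\tilde q-q)$ has norm $14+2\tilde q\cdot\gamma_j-2q\cdot\tilde q$. Hence $q\cdot\tilde q\leq3+\tilde q\cdot\gamma_j\leq1$, and $u\cdot\tilde u\leq2$. If $u\cdot\tilde u\leq0$, then~\eqref{eq:tilt} is at most $4t<2$. Otherwise $q\cdot\tilde q=1$ and $\tilde q\cdot\gamma_j=-2$. The lattice vector $(0,q+\gamma_{j+1}-\tilde q)$ then has norm $12-2u'\cdot\tilde u'$. This cannot be $4$, so $u'\cdot\tilde u'\leq2$, and~\eqref{eq:tilt} is at most $2$.

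Suppose next that $\tilde u$ satisfies~\eqref{eq:extra}, so that $\tilde q\cdot\gamma_j=0$ and $\tilde q\cdot\gamma_{j-1}=3$. Then $j$ is odd, and $u$ satisfies~\eqref{eq:regular}. The lattice vector $(-a_{j+1},\gamma_{j-1}+q-\tilde q)$ has norm $14+2q\cdot\gamma_{j-1}-2q\cdot\tilde q$, which again forces $q\cdot\tilde q\leq1$. Thus $u\cdot\tilde u\leq2$ and $u'\cdot\tilde u'\leq1+3-0-2=2$.

Finally, every element of $H_3$ is a convex combination of minimal vectors $(a_j,q')$. It is enough to compare these with $H_1$ and $H_2$. Their products with $H_2$ are $\pm2\mu'\cdot a_j\leq2$. For $p\in P$ we have $a_j\cdot p=0$, so the products of $a_j$ with $X_{[p]}$ are even, and some $e\in X_{[p]}$ has $a_j\cdot e=2$. For $q\in Q_{[p]}$, the kissing condition for $(a_j,q')$ and $(e,q)$ gives $(a_j,q')\cdot(p/\sqrt2,q)=q'\cdot q\leq2$.

All $1056$ heads therefore satisfy~\eqref{eq:heads}, and~\eqref{eq:d25} yields
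\[
 \tau_{25}\geq197618 .
\]

\section{The case of $d=31$}
\label{sec:d31}

We return to Lemma~\ref{lem:fibre}, now with the roots of $E_7$ as tails. To \emph{lift a vector $e\in X_c$ along a root $f$} is to make the exchange
\begin{equation}\label{eq:axis}
 \{(\pm e,0)\}\ \longrightarrow\ \{(\pm e/\sqrt2,\pm f)\},
\end{equation}
which replaces two vertices by four.

\subsection{The labelling}

Fix roots $r_0,r_1,r_2$ with sum zero, and identify the additional factor $\R^7$ with a copy of $r_0^\perp\subset\R^8$. Let $U\subset V$ be the orthogonal complement of $[r_0]$ and $[r_1]$. It is a nondegenerate space of dimension six, and its $36$ root classes are those of $E_6$.

For nonzero $u\in U$, one of the classes $u$ and $u+[r_0]$ is singular. Call it $c_u$, and let $f_u$ be a root in the other class. By~\eqref{eq:roots},
\[
 f_u\cdot r_0=0,\qquad |f_u\cdot f_{u'}|=\bl u{u'}=\bl{c_u}{c_{u'}}\quad(u\neq u').
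\]
The cross-polytope $X_{c_u}$ consists of the four vectors $\pm f_u\pm r_0$ and a set $Y_u\subset\R^7$ of twelve vectors orthogonal to $f_u$. Besides the $63$ classes $c_u$, there are $72$ singular classes, namely $[r_1]+u$ and $[r_2]+u$ with $u\in U$ and $\varphi(u)=1$.

\begin{lemma}\label{lem:spread}
There are sets $S_u$ of vectors of norm $4$ in $E_8$, indexed by the nonzero $u\in U$, such that:
\begin{enumerate}
\item[(i)] distinct vectors of $S_u$ have product $0$ or $\pm1$;
\item[(ii)] for each of the $72$ classes $c$ above, exactly seven sets $S_u$ meet $X_c$; they do so in seven mutually orthogonal vectors, and the seven roots $f_u$ are mutually orthogonal;
\item[(iii)] $X_{c_u}$ meets no set $S_{u'}$ with $u'\neq u$, and it contains exactly $\varphi(u)$ vectors of $S_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a symplectic space, $U$ is isomorphic to $\F_8^2$ with the trace of the determinant as its form. The nine $\F_8$-lines through the origin are totally isotropic three-dimensional subspaces $M$ that partition $U\setminus\{0\}$. On each of them $\varphi$ is linear, so it takes the value $1$ at most four times. Since the total is $36$, it does so exactly four times on each.

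Fix $M$, and index these four classes by an $\F_2$-affine bijection $b\mapsto u_b$ from $\F_4$. The roots $\rho_b=f_{u_b}$ have classes $u_b$. For $x\in\F_4$, let $\xi_x$ be the root of class $[r_1]+u_x+u_0$ with $\xi_x\cdot r_0=-1$, and put $\xi'_x=-r_0-\xi_x$. By~\eqref{eq:roots}, the eight roots $\rho_b,\xi_x$ are mutually orthogonal. It follows that $\xi'_x\cdot\rho_b=0$, that $\xi'_x\cdot r_0=\xi'_x\cdot\xi_x=-1$, and that $\xi'_x\cdot\xi'_y=0$ and $\xi'_x\cdot\xi_y=1$ for $x\neq y$. For $t\in\F_4$ and $\varepsilon=\pm1$, define
\[
 S(t,\varepsilon)=\{\rho_b+\varepsilon\xi_{\omega b+t},\ \ \rho_b+\varepsilon\xi'_{\omega b+t}\mid b\in\F_4\}.
\]
Distinct vectors of this set have product $0$ or $1$. Each of them has product $\pm1$ with each of the four vectors $\rho_a+\varepsilon r_0$, $a\in\F_4$.

The two displayed vectors have classes $[r_1]+u_{\omega^2b+t}$ and $[r_2]+u_{\omega^2b+t}$. So $S(t,\varepsilon)$ has exactly one vector in each of the eight classes $[r_i]+u_a$, $i=1,2$. Within a fixed class, different values of $t$ give different values of $b$. The eight choices of $(t,\varepsilon)$ therefore give eight pairwise nonproportional, and hence orthogonal, vectors of that class.

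Assign seven of the eight sets $S(t,\varepsilon)$ bijectively to the nonzero elements $u\in M$. Let $S_u$ be the assigned set, with $\rho_a+\varepsilon r_0\in X_{c_u}$ adjoined when $u=u_a$. The seven roots $f_u$ are mutually orthogonal because $M$ is isotropic. Doing this for all nine subspaces gives (i)--(iii).
\end{proof}

\subsection{The configuration}

Start from $Z_c=X_c\times\{0\}$. For every nonzero $u\in U$, lift each vector of $S_u$ along $f_u$, and add $\{0\}\times Y_u$ to $Z_{c_u}$. By (ii) and (iii), every $Z_c$ is again a cross-polytope, and $\pi(Z_c)\subset\conv X_c$. Moreover,
\[
 \Delta=72\cdot14+36\cdot2+63\cdot12=1836 .
\]

To check condition (c) of Lemma~\ref{lem:fibre}, let $c\neq\tilde c$ and $\beta=\bl c{\tilde c}$. Two points $(0,s)$ and $(0,\tilde s)$ have product at most $2+\beta$ by~\eqref{eq:frames}, since $Y_u\subset X_{c_u}$. A point $(0,s)$ and a lifted point have product at most $2$ by~\eqref{eq:roots}. Two lifted points have product $\frac12e\cdot\tilde e+f\cdot\tilde f$. If $f\neq\tilde f$, this is at most $\frac12(2+\beta)+1$. If $f=\tilde f$, then $|e\cdot\tilde e|=\beta$ by (i) and parity, so the product is at most $\frac12\beta+2$. Thus (c) holds.

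It remains to choose $K$. Fix one of the nine subspaces $M$. For its seven nonzero elements $u$, choose disjoint sets $\Phi_u\subset\Phi$, each consisting of eight mutually orthogonal pairs of roots. In the model of Section~\ref{sec:squares}, we may take the roots whose classes have a given nonzero second coordinate. Put
\[
 K=\Bigl\{(2r,0)\ \Big|\ r\in\Phi\setminus\bigcup_u\Phi_u\Bigr\}
 \cup\{(0,2f)\mid f\in\Phi\cap r_0^\perp\}
 \cup\bigcup_{u\in M\setminus\{0\}}\bigl(\sqrt2\,\Phi_u\times Y_u\bigr).
\]
Then $\pi(K)\subset\conv(2\Phi)$ and $|K|=128+126+7\cdot16\cdot12=1598$.

Two distinct points of the last part have product $2r\cdot\tilde r+s\cdot\tilde s$. For the same $u$, one term is at most $4$ and the other at most $0$. For different $u$, both are at most $2$, by~\eqref{eq:roots},~\eqref{eq:frames}, and the isotropy of $M$. A point $(\sqrt2r,s)$ and a lifted point $(e/\sqrt2,f)$ have product $r\cdot e+s\cdot f\leq4$. In every other pair in (d), one point lies in $\R^8$ or in $\R^7$, and the bound $4$ follows from~\eqref{eq:roots} or from the Cauchy--Schwarz inequality.

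Lemma~\ref{lem:fibre} now gives
\[
 \tau_{31}\geq196560+32\cdot1836+(1598-240)=256670,
\]
which completes the proof of Theorem~\ref{thm:main}.

\end{document}
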